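\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Lin}{\mathfrak{H}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\title{The First-Order Theories of the Lindenbaum Algebras\\ of $\HA$ and $\HA^*$}
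\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of the first-order theory of the Lindenbaum algebra of Heyting Arithmetic $\HA$, at every level of quantifier alternation. The existential theory is known to be decidable. We show that for each $n\ge2$ the theory with $n$ quantifier blocks, starting with $\exists$, is $\Sigma^0_{n+1}$-complete, and that the full theory is recursively isomorphic to true arithmetic. This answers a question of Beklemishev and Visser. For the self-completion $\HA^*$, undecidability also begins with two blocks, and the full theory is again recursively isomorphic to true arithmetic.
\end{abstract}

\tableofcontents

\section{Introduction}

Ardeshir and Mojtahedi \cite{AM18,AM19} axiomatized the $\Sigma_1$-provability logics of Heyting Arithmetic $\HA$ and of its self-completion $\HA^*$, and proved that both are decidable. Their theorems belong to a long series of answers to one question: which propositional laws hold of the sentences of a constructive theory?

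The natural setting for this question is the \emph{Lindenbaum algebra} $\Lin_T$ of a theory $T$, the Heyting algebra of its sentences modulo provable equivalence. The propositional logic of $T$ is the equational theory of $\Lin_T$, and the admissible rules of $T$ are its quasi-equations. The provability logic of $T$ is the equational theory of $\Lin_T$ with provability added as an operation. All these concern universal sentences only. Here we allow arbitrary first-order sentences.

For Peano Arithmetic $\PA$ this brings nothing new: $\Lin_\PA$ is the countable atomless Boolean algebra, whose theory is decidable. Beklemishev and Visser \cite{BV} asked whether the first-order theory of $\Lin_\HA$ is decidable, and which of its fragments are. The closest earlier results are these.
\begin{itemize}
\item Dick de Jongh 1970. The equations of $\Lin_\HA$ are those of all Heyting algebras; see \cite{Smo}.
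\item Vladimir Rybakov 1984 and 1985. Admissibility in intuitionistic propositional logic $\IPC$ is decidable \cite{Ryb84}, while the full theory of the free Heyting algebra is not \cite{Ryb85}.
\item Dick de Jongh and Albert Visser 1996. Every r.e.\ Heyting algebra with a join-irreducible top embeds into $\Lin_{\HA^*}$ \cite{dJV}.
\item Albert Visser 1999. $\HA$ and $\IPC$ have the same admissible rules \cite{Vis99}.
\item Volodya Shavrukov 1997 and 2010. The theory of $\Lin_\PA$ with provability added is undecidable \cite{Sha97}. The lattices of $\Sigma_n$-sentences have non-arithmetical theories \cite{Sha10}.
\item Uri Andrews and Andrea Sorbi 2021. Every r.e.\ preorder embeds into every non-trivial interval of $\Lin_\HA$ \cite{AS}.
\item Mojtaba Mojtahedi 2022. The preprint \cite{Moj} gives a decidable axiomatization of the provability logic of $\HA$.
\end{itemize}
Shavrukov's structures contain provability, or a class of sentences of fixed complexity, as part of their definition. In $\Lin_\HA$ only the connectives are given.

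An \emph{$\exists_n$-sentence} is a prenex sentence in the language of Heyting algebras with $n$ alternating blocks of quantifiers, the first existential. The $\exists_1$-theories of $\Lin_\HA$ and $\Lin_{\HA^*}$ are decidable, by the results just listed (Proposition \ref{exists}). We prove that decidability stops there. For $\HA$, every further level is as complex as it can be in an r.e.\ algebra.

\begin{theorem}\label{mainHA}
For every $n\ge2$, the $\exists_n$-theory of $\Lin_\HA$ is $\Sigma^0_{n+1}$-complete. In particular its $\forall\exists$-theory is $\Pi^0_3$-complete. The full theory of $\Lin_\HA$ is recursively isomorphic to true arithmetic. The same holds for every sound extensible theory \textup{(}Definition \ref{extensible}\textup{)}.
\end{theorem}

\begin{theorem}\label{mainstar}
The $\forall\exists$-theory of $\Lin_{\HA^*}$ is undecidable. The full theory of $\Lin_{\HA^*}$ is recursively isomorphic to true arithmetic.
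\end{theorem}

The proofs also show that the free Heyting algebras on three or more generators have undecidable $\forall\exists$-theories (Corollary \ref{free}), and that the theory of $\Lin_T$ is undecidable for every consistent $T$ closed under Church's rule (Corollary \ref{church}).

The main step is Theorem \ref{coding}. It defines the natural numbers in $\Lin_\HA$ by equations with parameters, so that successor is a \emph{term} and every r.e.\ relation is an \emph{equation}. No quantifier is spent on the coding, which is why we obtain exact bounds.

Several ingredients are borrowed. Our successor term is a form of the Rieger--Nishimura recursion. Simulating counter machines on ladder-shaped frames is a method of Chagrov and others; see \cite{CZ}. Tennenbaum's argument has been used to exclude nonstandard interpretations in predicate realizability and provability logic, by Plisko, Artemov and Vardanyan. The second half of Theorem \ref{mainstar} rests on a theorem of Nies, which we apply in the manner of \cite{Sha10}.

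\section{Definitions, conventions and basic facts}

\subsection{Theories and their algebras}

A \emph{theory} is an r.e.\ extension of $\HA$, in the language with symbols for all primitive recursive functions. It is \emph{sound} if its theorems are true. We identify a sentence with its class in $\Lin_T$. Thus $A\le B$ means $T\vdash A\to B$. Inequalities count as equations. Elements $a,b$ are \emph{disjoint} if $a\wedge b=\bot$. Completeness for a level of the arithmetical hierarchy refers to many-one reducibility.

\begin{lemma}\label{upper}
For every theory $T$ and $n\ge1$, the $\exists_n$-theory of $\Lin_T$ is $\Sigma^0_{n+1}$. The full theory is reducible to true arithmetic.
\end{lemma}
\begin{proof}
The operations are computable on sentences, and equality is r.e. So a quantifier-free formula defines a relation that is both $\Sigma^0_2$ and $\Pi^0_2$, uniformly in the formula.
\end{proof}

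Both true arithmetic and the theory of $\Lin_T$ allow padding. By Myhill's theorem, they are recursively isomorphic as soon as the first is reducible to the second.

\begin{definition}\label{extensible}
Given a nonempty family of Kripke models of $T$, \emph{Smory\'nski's operation} forms their disjoint union and adds a least node whose structure is the standard model. $T$ is \emph{extensible} if the result is always a model of $T$.
\end{definition}

$\HA$ is extensible, and so are its extensions by uniform reflection and by transfinite induction along a primitive recursive well-ordering \cite{Smo}.

\subsection{$\HA$ and $\HA^*$}

We write $\Box$ for provability in $\HA$. The translation $A^\Box$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
\[
(A\to B)^\Box=(A^\Box\to B^\Box)\wedge\Box(A^\Box\to B^\Box),\qquad
(\forall xA)^\Box=\forall xA^\Box\wedge\Box\forall xA^\Box .
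\]
Visser \cite{Vis82} defined $\HA^*=\{A\mid\HA\vdash A^\Box\}$. He showed that $\HA^*$ is a theory, that $\HA\vdash S\lr S^\Box$ for $S\in\Sigma_1$, and that $\HA^*\vdash A\to\Box^*A$ for all $A$. Here $\Box^*$ is provability in $\HA^*$. It follows that $\HA^*$ is $\Sigma_1$-sound and that, for $\Sigma_1$-sentences $S$,
\begin{equation}\label{transfer}
\HA^*\vdash S\to A\quad\text{iff}\quad\HA\vdash S\to A^\Box .
\end{equation}

\begin{definition}
$T$ has \emph{$\Sigma_1$-separation} if, whenever $S$ is a $\Sigma_1$-sentence and $T\vdash S\to A_0\vee A_1$, there are $\Sigma_1$-sentences $S_0,S_1$ with $T\vdash S\to S_0\vee S_1$ and $T\vdash S_i\to A_i$.
\end{definition}

\emph{Church's rule} says that if $T\vdash\forall x\exists yA(x,y)$, then $T\vdash\forall x\exists y(\{e\}(x)=y\wedge A(x,y))$ for some $e$. $\HA$ is closed under this rule \cite{Tro}.

\begin{lemma}\label{sep}
Every theory closed under Church's rule has $\Sigma_1$-separation, and so does $\HA^*$. Both $\HA$ and $\HA^*$ have the disjunction property.
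\end{lemma}
\begin{proof}
Let $S=\exists x\,\delta(x)$ with $\delta$ quantifier-free. Apply the rule to
\[
\forall x\exists y\le1\,\bigl(\delta(x)\to(y=0\to A_0)\wedge(y=1\to A_1)\bigr),
\]
and put $S_i=\exists x(\delta(x)\wedge\{e\}(x)=i)$. For $\HA^*$ use \eqref{transfer}. For the last claim take $S=\top$ and use $\Sigma_1$-soundness.
\end{proof}

\begin{fact}[{Visser \cite[Section 9]{Vis02}; see also \cite{Iem03}}]\label{visser}
Let $S$ be a $\Sigma_1$-sentence and let $C=\bigwedge_{i<n}(A_i\to B_i)$. If $\HA+S\vdash C\to D\vee E$, then
\[
\HA+S\vdash(C\to D)\vee(C\to E)\vee\bigvee_{i<n}(C\to A_i).
\]
\end{fact}

\begin{proposition}[known]\label{exists}
The $\exists_1$-theories of $\Lin_\HA$ and $\Lin_{\HA^*}$ are decidable.
\end{proposition}
\begin{proof}
An $\exists_1$-sentence is equivalent to a disjunction of sentences $\exists\bar x(A=\top\wedge\bigwedge_jB_j\ne\top)$. By the disjunction property, such a sentence says that the rule $A/\bigvee_jB_j$ is not admissible. For $\HA$ this is decidable by \cite{Vis99,Ryb84}. For $\HA^*$, the embedding theorem of \cite{dJV} shows that the rule is admissible exactly when $\IPC\vdash A\to\bigvee_jB_j$.
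\end{proof}

\subsection{Visser's rules and roots}

A \emph{point} of a Heyting algebra $H$ is a prime filter. Points are ordered by inclusion, and we write $u\Vdash a$ for $a\in u$. This relation obeys the usual Kripke clauses. If $a\not\le b$, then some point forces $a$ but not $b$. The sentences forced at a node of a Kripke model of $T$ form a point of $\Lin_T$.

We consider the following property of $H$, in which $n=0$ is allowed.
\begin{equation}\tag{V}
\parbox{0.82\textwidth}{If $c=\bigwedge_{i<n}(a_i\to b_i)$ and $c\le d\vee e$, then $c\le d$, or $c\le e$, or $c\le a_i$ for some $i<n$.}
\end{equation}
Free Heyting algebras satisfy (V) \cite{Iem01}. So does $\Lin_T$ for extensible $T$. Indeed, suppose all the conclusions fail, and apply Smory\'nski's operation to models of $c$ that refute them. The new node forces no $a_i$, so it forces $c$, and it does not force $d\vee e$.

The next lemma is a form of the extension property of \cite{Iem01}.

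\begin{lemma}\label{root}
Let $H$ satisfy \textup{(V)} and let $u_1,\dots,u_m$ be points, $m\ge1$. There is a point $g$ below all the $u_i$ such that every point strictly above $g$ is above some $u_i$.
\end{lemma}
\begin{proof}
Put $\Gamma=\bigcap_iu_i$ and $\Delta=\{a\to b\mid (a\to b)\in\Gamma,\ a\notin\Gamma\}$. By repeated use of (V), no finite meet from $\Delta$ is below a finite join of elements outside $\Gamma$. So some point contains $\Delta$ and is included in $\Gamma$. Let $g$ be a maximal such point. If $v$ is strictly above $g$, pick $a\in v\setminus\Gamma$. For each $b\in\Gamma$ we have $(a\to b)\in\Delta\subseteq v$, hence $b\in v$. Thus $\Gamma\subseteq v$. As $v$ is prime, it includes some $u_i$.
\end{proof}

We call $g$ a \emph{root} of $u_1,\dots,u_m$. A root forces every negation that all the $u_i$ force.

\subsection{Counter machines}

A \emph{machine} has two counters and finitely many states. These include an initial state $q_0$ and two halting states $h_0,h_1$. Every non-halting state $q$ has one instruction. For the first counter, the possible instructions are
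\begin{itemize}
\item \emph{increment}: $(q,m,n)\mapsto(q',m+1,n)$;
\item \emph{test}: $(q,0,n)\mapsto(q',0,n)$ and $(q,m+1,n)\mapsto(q'',m,n)$.
\end{itemize}
The instructions for the second counter are symmetric. The run on \emph{input} $m$ starts at $(q_0,m,0)$. A \emph{predictor} is a total computable $f:\omega\to\{0,1\}$ such that $f(m)=i$ whenever the run on input $m$ halts in $h_i$.

\begin{fact}\label{machines}
\begin{enumerate}
\item The set of machines that halt in $h_0$ on input $0$ is recursively inseparable from the set of those that halt in $h_1$ on input $0$.
\item The set of machines that have a predictor is $\Sigma^0_3$-complete.
\end{enumerate}
\end{fact}

Both parts follow from Minsky's simulation \cite{Min}. Given a partial recursive $\psi$ with values in $\{0,1\}$, it yields a machine that halts in $h_i$ on input $m$ exactly when $m=2^a(2b+1)$ and $\psi(a)=i$. This machine has a predictor iff $\psi^{-1}(0)$ and $\psi^{-1}(1)$ are recursively separable, and recursive separability is $\Sigma^0_3$-complete \cite[IV.3]{Soa}.

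\section{Numbers in Heyting algebras}

In Sections \ref{sec-ladders} and \ref{sec-relations}, $H$ is a Heyting algebra satisfying (V).

\subsection{Ladders and scales}\label{sec-ladders}

\begin{definition}
A \emph{ladder} consists of elements $L_0\le L_1\le Z$ such that the sequence defined by
\begin{equation}\label{rec}
L_{n+2}=L_{n+1}\vee\bigl(Z\wedge(L_{n+1}\to L_n)\bigr)
\end{equation}
is strictly increasing. Its \emph{rung $n$} is the nonempty set of points that force $L_{n+1}$ but not $L_n$. We write $[a]$ for $Z\to a$.
\end{definition}

Directly from \eqref{rec},
\begin{equation}\label{gap}
(L_{n+1}\to L_n)\le[L_{n+2}].
\end{equation}

Fix $k\ge2$ ladders whose elements $Z^1,\dots,Z^k$ are pairwise disjoint, and put $Y=Z^1\vee\dots\vee Z^k$. A point below points forcing two different $Z^i$ does not force $Y$. We drop the superscript while we work with one ladder. Put
\[
G_n=[L_{n+1}]\wedge([L_n]\to Y).
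\]
Then
\begin{equation}\label{dich}
G_n\le[L_m]\ \text{ if }n<m,\qquad G_n\le([L_m]\to Y)\ \text{ if }n\ge m.
\end{equation}

\begin{definition}
Let $N\in\{1,2,\dots,\infty\}$. A \emph{scale of height $N$} on the ladder consists of elements $B,G,\Omega$ with the following properties, where $m,n$ range over natural numbers.
\begin{enumerate}
\item[(S1)] $G_n\le G$ for $n<N$, and $G\le[L_m]\vee([L_m]\to Y)$ for all $m$.
\item[(S2)] $\Omega\not\le Y$, and $\Omega\wedge[L_m]\le Y$ for $m\le N+2$.
\item[(S3)] If $N$ is finite, then $B=L_N$. If $N=\infty$, then $B=Z$, and $\Omega\wedge[x]\not\le Y$ for every upper bound $x$ of all the $L_m$.
\end{enumerate}
\end{definition}

Let $a\gg b$ abbreviate the inequality $\Omega\wedge(a\to b)\le Y$. It will serve as an equational substitute for $a\not\le b$. By (S2) and \eqref{gap},
\begin{equation}\label{gg}
a\gg b\ \text{ implies }\ a\not\le b,\qquad\text{and}\qquad L_{n+1}\gg L_n\ \text{ for }n\le N.
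\end{equation}
For a pair $(x,y)$ put $y^+=y\vee(Z\wedge(y\to x))$. Define two conjunctions of equations:
\begin{align*}
\Ch(x):&\quad L_0\le x\le B,\qquad G\le[x]\vee([x]\to Y),\qquad Z\gg x;\\
\Pair(x,y):&\quad \Ch(x),\qquad\Ch(y),\qquad y\gg x,\qquad y^+\gg y .
\end{align*}

\begin{lemma}\label{chain}
For a scale of height $N$, the solutions of $\Ch$ in $H$ are exactly the $L_n$ with $n\le N$. The solutions of $\Pair$ are exactly the $(L_n,L_{n+1})$ with $n<N$.
\end{lemma}
\begin{proof}
By (S1)--(S3), $\Ch(L_n)$ holds for $n\le N$. Conversely, assume $\Ch(x)$. We claim that for each $n<N$,
\begin{equation}\label{allornothing}
L_{n+1}\le x\qquad\text{or}\qquad x\wedge L_{n+1}\le L_n .
\end{equation}
Suppose not. Then some point $u$ forces $L_{n+1}$ but not $x$, and some point $v$ on rung $n$ forces $x$. Take a point $w$ forcing $Z^j$ for another ladder $j$. Let $g'$ be a root of $v,w$, and let $g$ be a root of $g',u$.

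Neither $g$ nor $g'$ forces $Y$, since both are below $v$ and $w$. Neither forces $[L_n]$, since both are below $v$. Every other point above $g$ is above $u$, $v$ or $w$, and so forces $Y$. Hence $g\Vdash[L_n]\to Y$. A point above $g$ that forces $Z$ is above $u$ or $v$, so $g\Vdash[L_{n+1}]$. Thus $g$ forces $G_n$, and therefore $G$.

Now $g\nVdash[x]$, because of $u$. A point above $g'$ that forces $Z$ is above $v$, so $g'\Vdash[x]$. As $g'\nVdash Y$, we get $g\nVdash[x]\to Y$. This contradicts $\Ch(x)$ and proves \eqref{allornothing}.

Let $n$ be least with $L_{n+1}\not\le x$. If $N$ is finite, then $n$ exists and $n\le N$, because $x\le L_N$. If $N=\infty$, then $n$ exists by (S3), because $Z\gg x$. We have $L_n\le x$. By \eqref{allornothing}, $x\wedge L_{m+1}\le L_m$ whenever $n\le m<N$. For finite $N$, start from $x\le L_N$ and descend to $x\le L_n$. For $N=\infty$, we have $x\le Z\wedge(L_{n+1}\to L_n)\le L_{n+2}$, and we descend from there. So $x=L_n$.

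Next assume $\Pair(x,y)$, say $x=L_n$ and $y=L_m$ with $n,m\le N$. By \eqref{gg}, $m>n$. If $m\ge n+2$, then
\[
Z\wedge(y\to x)\le Z\wedge(L_{n+1}\to L_n)\le L_{n+2}\le y .
\]
So $y^+=y$, contrary to $y^+\gg y$. Hence $m=n+1$. Conversely, $\Pair(L_n,L_{n+1})$ holds for $n<N$ by \eqref{rec} and \eqref{gg}.
\end{proof}

\subsection{Relations}\label{sec-relations}

We now use all $k$ ladders, and write $[a]^i$ for $Z^i\to a$. Consider the inequality
\begin{equation}\label{test}
K\wedge\bigwedge_i[y^i]^i\ \le\ \bigvee_i[x^i]^i .
\end{equation}
Say that $K$ \emph{passes} $\bar m\in\omega^k$ if \eqref{test} holds for $x^i=L^i_{m_i}$ and $y^i=L^i_{m_i+1}$. For $\bar n\in\omega^k$ put
\[
K_{\bar n}=\bigwedge_i[L^i_{n_i+1}]^i\wedge\Bigl(\bigvee_i[L^i_{n_i}]^i\to Y\Bigr).
\]

\begin{lemma}\label{relations}
\begin{enumerate}
\item $K_{\bar n}$ passes every $\bar m\ne\bar n$.
\item Let $u_i$ lie on rung $n_i$ of ladder $i$, and let $g$ be a root of $u_1,\dots,u_k$. Then $g\Vdash K_{\bar n}$, and no element forced by $g$ passes $\bar n$.
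\end{enumerate}
\end{lemma}
\begin{proof}
1. Reason from the left side of \eqref{test}. If $n_i<m_i$ for some $i$, then $[L^i_{n_i+1}]^i$ gives $[L^i_{m_i}]^i$. If $n_i>m_i$ for some $i$, then $[L^i_{m_i+1}]^i$ gives $[L^i_{n_i}]^i$, and so $Y$. But $Y$ implies the right side, because $Z^j\le[a]^l$ for all $a$ and all $l\ne j$.

2. A point above $g$ that forces $Z^i$ is above $u_i$. So $g$ forces every $[L^i_{n_i+1}]^i$. It forces no $[L^i_{n_i}]^i$, and every point strictly above it forces $Y$. Both claims follow.
\end{proof}

Our numbers will be tuples $\alpha=(x^i,y^i)_{1\le i\le k}$. The parameters $\bar p$ are $Z,L_0,L_1,B,G,\Omega$ for each ladder, together with one more element $K_=$. We define:
\begin{itemize}
\item $\ul0=(L^i_0,L^i_1)_i$, \ $S\alpha=(y^i,(y^i)^+)_i$, \ and $\ul n=S^n\ul0$;
\item $\Rel(\alpha_1,\dots,\alpha_k;K)$ is \eqref{test}, with $(x^i,y^i)$ taken from $\alpha_i$;
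\item $\Num(\alpha)$ is $\bigwedge_i\Pair^i(x^i,y^i)\wedge\Rel(\alpha,\dots,\alpha;K_=)$.
\end{itemize}
These terms and formulas make sense for arbitrary parameters in any Heyting algebra. Note that $\Rel$ is an equation and $\Num$ is a conjunction of equations.

\subsection{The Coding Theorem}

Say that $\bar p$ \emph{codes $N$} if the tuples $\ul n$ with $n<N$ are distinct and are exactly the solutions of $\Num$. In that case, say that $K$ \emph{codes} a $k$-ary relation $R$ if, for all $n_1,\dots,n_k<N$, $\Rel(\ul{n_1},\dots,\ul{n_k};K)$ holds iff $\bar n\in R$.

\begin{theorem}\label{coding}
Let $k\ge2$.
\begin{enumerate}
\item Let $N\ge1$ be finite and let $R_1,\dots,R_l$ be $k$-ary relations. There are Heyting terms $\bar p(\bar t\,),K_1(\bar t\,),\dots,K_l(\bar t\,)$ in $3k$ variables with the following property. In every algebra satisfying \textup{(V)}, for all pairwise disjoint $t_1,\dots,t_{3k}\ne\bot$, the tuple $\bar p(\bar t\,)$ codes $N$ and $K_j(\bar t\,)$ codes $R_j$.
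\item Let $T$ be sound and extensible. Some $\bar p$ in $\Lin_T$ codes $\infty$ in such a way that every r.e.\ $k$-ary relation is coded by some $K$.
\end{enumerate}
\end{theorem}

In each part it suffices to construct $k$ ladders with disjoint $Z^i$, scales of the required height, and for each relevant $R$ an element that passes $\bar m$ iff $\bar m\in R$, for $m_1,\dots,m_k<N$. We then take for $K_=$ the element belonging to $\{(n,\dots,n)\mid n\in\omega\}$, and apply Lemma \ref{chain}.

\begin{proof}[Proof of part 1]
Give each ladder three of the $t_j$, say $a,b,c$, and put
\[
Z=\neg\neg(a\vee b\vee c),\qquad L_0=\bot,\qquad L_1=a\vee b .
\]
The $Z^i$ are pairwise disjoint. We show that every rung is nonempty. A root of points forcing $Z$ forces $Z$, since $Z$ is a negation.

A point forcing $a$ is on rung $0$, and a point forcing $c$ is on rung $1$. Let $g$ be a root of a point forcing $a$ and a point forcing $b$. It forces neither $L_1$ nor $\neg L_1$, so $g\nVdash L_2$. All points strictly above it force $L_1$. Hence $g\Vdash L_2\to L_1$, and $g$ is on rung $2$.

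Now let $g$ be a root of points on rungs $n$ and $n+1$. It forces none of
\[
L_{n+1},\qquad L_{n+1}\to L_n,\qquad L_{n+2}\to L_{n+1}.
\]
So $g\nVdash L_{n+3}$, by \eqref{rec}. All points strictly above it force $L_{n+2}$. Hence $g\Vdash L_{n+3}\to L_{n+2}$, and $g$ is on rung $n+3$.

Put $B=L_N$, $G=\bigvee_{n<N}G_n$ and $\Omega=([L_{N+2}]\to Y)$. Condition (S1) follows from \eqref{dich}. A root of a point on rung $N+2$ and a point forcing another $Z^j$ forces $\Omega$ but not $Y$. The rest of (S2) and (S3) is immediate.

For a relation $R$, let $K$ be the join of the $K_{\bar n}$ with $n_1,\dots,n_k<N$ and $\bar n\notin R$. By Lemma \ref{relations}, $K$ passes the right tuples. All these elements are given by terms in $\bar t$ that do not depend on the algebra.
\end{proof}

For part 2 we want to replace the finite joins by existential quantifiers. This requires a ladder whose members are the instances of one arithmetical formula. We obtain it from a flexible formula in the style of Kripke and Mostowski.

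\begin{lemma}\label{flexible}
Let $T$ be sound. There is a formula $P(x)$ such that $\HA\vdash P(x)\wedge P(y)\to x=y$, and such that for each $m$ some classical model of $T$ satisfies $P(m)$ and all true $\Pi_1$-sentences.
\end{lemma}
\begin{proof}
Let $U$ be $T$ with classical logic and all true $\Pi_1$-sentences. It is consistent, and its proof relation is $\Pi_1$. By diagonalization, let $P_0(x)$ be a $\Sigma_2$-formula saying: among the $U$-proofs of sentences of the form $\neg P_0(m)$ there is a least one, and for it $m=x$. Then $\PA$ proves that $P_0$ holds of at most one number.

Suppose $U$ refutes some $P_0(m)$, and take the least such refutation. For its $m$, the sentence $P_0(m)$ is true and $\Sigma_2$, so $U$ proves it. This contradicts consistency. Let $P$ be the negative translation of $P_0$.
\end{proof}

\begin{proof}[Proof of part 2]
Write $P(i,x)$ for $P(\langle i,x\rangle)$. Let $M_{i,m}$ be a classical model of $T$, $P(i,m)$ and all true $\Pi_1$-sentences. For ladder $i$ put
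\begin{align*}
\lambda(x)&=\neg P(i,2x)\vee\neg P(i,2x+1),\\
Z&=\neg\neg\exists xP(i,x)\ \wedge\ \forall x\bigl(\lambda(x)\to\lambda(x+1)\bigr)\\
&\qquad\wedge\ \forall x\Bigl(\lambda(x+2)\lr\lambda(x+1)\vee\bigl(\lambda(x+1)\to\lambda(x)\bigr)\Bigr),\\
L(x)&=Z\wedge\lambda(x).
\end{align*}
The $Z^i$ are pairwise disjoint. The sentences $L_n=L(n)$ satisfy \eqref{rec}, and $\HA\vdash x\le y\to(L(x)\to L(y))$.

\medskip\noindent\emph{The rungs are nonempty.}
By recursion on $r$, define a Kripke model of $T$ with least node $w_r$. Apply Smory\'nski's operation to the models with least nodes $w_s$ for $s\le r-2$, together with the one-node models $M_{i,m}$ for $m\le2r+1$.

Every node has a classical node above it. The classical nodes satisfy $\exists xP(i,x)$ and $\forall x\lambda(x)$, so they force $Z$. The other nodes are copies of nodes $w_s$ and have standard domain. The models $M_{i,2n}$ and $M_{i,2n+1}$ both occur above $w_r$ if $n\le r$, and neither occurs otherwise. Therefore
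\[
w_r\Vdash\lambda(n)\quad\text{iff}\quad r<n .
\]
It follows that $w_r\nVdash\lambda(n+1)\to\lambda(n)$ iff a copy of $w_n$ lies above $w_r$, that is, iff $r=n$ or $r\ge n+2$. So $w_r$ forces $\lambda(n+1)\vee(\lambda(n+1)\to\lambda(n))$ iff $r<n+2$. This verifies the clauses of $Z$ at all nodes. Hence $w_n$ is on rung $n$. Also, every node forces the negation of every false $\Sigma_1$-sentence.

\medskip\noindent\emph{The scales.}
Put $B=Z$ and
\[
G=\exists x\bigl([L(x+1)]\wedge([L(x)]\to Y)\bigr),\qquad
\Omega=\forall x\bigl([L(x)]\to Y\bigr).
\]
Clearly $G_n\le G$ and $\Omega\wedge[L_m]\le Y$. For the second half of (S1), argue in $\HA$: take a witness $x$ for $G$, and distinguish the cases $x<m$ and $x\ge m$ as in \eqref{dich}.

For (S3), let $A$ be an upper bound of all the $L_m$. Apply Smory\'nski's operation to all the models with least nodes $w_r$, $r\in\omega$, and to $M_{j,0}$ for some $j\ne i$. Call the new node $g$. It does not force $Y$, and all other nodes do. Its domain is standard, and it forces no $[L(n)]$, because of $w_n$. So $g\Vdash\Omega$. Each node of this model that forces $Z$ forces some $L_m$, and hence $A$. So $g\Vdash[A]$. This proves $\Omega\wedge[A]\not\le Y$, and in particular $\Omega\not\le Y$.

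\medskip\noindent\emph{The relations.}
Let $R$ be defined by the $\Sigma_1$-formula $R(\bar x)$. Let $K(\bar x)$ be $K_{\bar n}$ written with the formulas $L^i(x_i)$ and $L^i(x_i+1)$. Put
\[
K=\exists\bar x\bigl(\neg R(\bar x)\wedge K(\bar x)\bigr).
\]
If $\bar m\in R$, then $\HA$ proves that any witness for $K$ differs from $\bar m$. The proof of Lemma \ref{relations}.1, carried out in $\HA$, then shows that $K$ passes $\bar m$.

If $\bar m\notin R$, let $u_i$ be the point given by the node $w_{m_i}$ of ladder $i$. All the $u_i$ force $\neg R(\bar m)$, and so does a root $g$ of them. By Lemma \ref{relations}.2, $g\Vdash K$, and $K$ does not pass $\bar m$.
\end{proof}

\section{The first-order theory of $\Lin_\HA$}

In this section $T$ is a sound extensible theory. The upper bounds in Theorem \ref{mainHA} are given by Lemma \ref{upper}, so we only prove lower bounds.

\subsection{Two blocks of quantifiers}\label{sec-two}

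Take $k=2$ and fix a machine $M$. Given a parameter $K_q$ for each state $q$, put
\[
C_q(\alpha,\beta):\quad\Num(\alpha)\wedge\Num(\beta)\wedge\Rel(\alpha,\beta;K_q).
\]
Let $\Step(C)$ be the universal closure of the conjunction of the following clauses, and of the symmetric clauses for the second counter:
\begin{align*}
&C_q(\alpha,\beta)\Rightarrow C_{q'}(S\alpha,\beta)&&\text{for each increment,}\\
&C_q(\ul0,\beta)\Rightarrow C_{q'}(\ul0,\beta),\qquad
\Num(\alpha)\wedge C_q(S\alpha,\beta)\Rightarrow C_{q''}(\alpha,\beta)&&\text{for each test.}
\end{align*}
Thus $\Step(C)$ is equivalent to a conjunction of quasi-equations.

\begin{theorem}\label{two}
The $\exists_2$-theory of $\Lin_T$ is $\Sigma^0_3$-complete.
\end{theorem}
\begin{proof}
Let $\Psi_M$ be the $\exists_2$-sentence saying that there are $\bar p$ and two families of parameters, giving predicates $C^0_q$ and $C^1_q$, such that:
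\begin{enumerate}
\item[(a)] $\Num(\ul0)$, and $\forall\alpha(\Num(\alpha)\Rightarrow\Num(S\alpha))$;
\item[(b)] $\Step(C^0)$ and $\Step(C^1)$;
\item[(c)] for all $\alpha$ with $\Num(\alpha)$, either $C^0_{q_0}(\alpha,\ul0)$ or $C^1_{q_0}(\alpha,\ul0)$;
\item[(d)] no $\alpha,\beta$ satisfy $C^0_{h_1}(\alpha,\beta)$ or $C^1_{h_0}(\alpha,\beta)$.
\end{enumerate}
We show that $\Lin_T\models\Psi_M$ iff $M$ has a predictor. The theorem then follows from Fact \ref{machines}.2.

Suppose $\Psi_M$ holds, and fix sentences representing the parameters. The two sets $\{m\mid C^i_{q_0}(\ul m,\ul0)\}$ are r.e., since they are defined by equations. By (a) and (c) they cover $\omega$. So there is a total computable $f$ with $C^{f(m)}_{q_0}(\ul m,\ul0)$ for all $m$. By (a) and (b), $C^{f(m)}_q(\ul a,\ul b)$ holds for every configuration $(q,a,b)$ in the run on input $m$. By (d), this run cannot halt in $h_{1-f(m)}$. So $f$ is a predictor.

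Conversely, let $f$ be a predictor. Let $R^i_q$ be the set of $(a,b)$ such that $(q,a,b)$ occurs in the run on some input $m$ with $f(m)=i$. These relations are r.e. Code them by Theorem \ref{coding}.2. Then (a)--(d) hold.
\end{proof}

\subsection{Three or more blocks}

We first need a finite theory that recognizes the standard model among r.e.\ structures. Let $a(x,y)$ be the primitive recursive function with value $i\in\{0,1\}$ if program $x$ on input $x$ halts within $y$ steps with output $i$, and with value $2$ otherwise. Let $\sigma$ be a finite set of primitive recursive function symbols. We require that it contain $0,S,\mathrm{pd},+,\times,a$, and all the symbols used in the definitions of its members. Let $\Gamma_\sigma$ consist of the defining equations of these symbols and the universal closures of
\begin{gather*}
Sx\ne0,\qquad Sx=Sy\Rightarrow x=y,\qquad x=0\ \text{ or }\ x=S\,\mathrm{pd}(x),\\
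0+y=y,\qquad Sx+y=S(x+y),\\
a(x,y)\in\{0,1,2\},\qquad a(x,y)\ne2\Rightarrow a(x,y+z)=a(x,y).
\end{gather*}

\begin{lemma}[after Tennenbaum]\label{tennenbaum}
Let $\mathcal M\models\Gamma_\sigma$. Suppose that for each $c\in\mathcal M$ the set $\{(m,i)\mid\mathcal M\models a(m,c)=i\}$ is r.e. Then $\mathcal M$ is the standard model.
\end{lemma}
\begin{proof}
The numerals are distinct, and the functions have their standard values on them. Suppose $c$ is not a numeral. Then for every $t\in\omega$ there is $z$ with $c=S^tz=t+z$. So $a(m,c)=i$ whenever program $m$ on input $m$ outputs $i\in\{0,1\}$. The function $m\mapsto a(m,c)$ is total and has an r.e.\ graph, so it is computable. A program that outputs $1$ if $a(m,c)=0$, and $0$ otherwise, gives a contradiction on its own index.
\end{proof}

\begin{theorem}\label{many}
For $n\ge3$, the $\exists_n$-theory of $\Lin_T$ is $\Sigma^0_{n+1}$-complete. True arithmetic is reducible to the full theory of $\Lin_T$.
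\end{theorem}
\begin{proof}
Fix a $\Sigma^0_{n+1}$-complete set $X$. There is an r.e.\ relation $\Theta$ such that
\[
e\in X\quad\text{iff}\quad\exists x_1\forall x_2\cdots Qx_n\ \Theta^\pm(e,\bar x),
\]
where $\Theta^\pm$ is $\Theta$ for even $n$ and $\neg\Theta$ for odd $n$. Write $\Theta(e,\bar x)$ as $\exists s\,f(e,\bar x,s)=0$ with $f$ primitive recursive. Choose $\sigma$ containing $f$, and take $k$ larger than all the arities in $\sigma$.

Introduce a parameter $K_\Theta$, and a parameter $K_h$ for each $h\in\sigma$ other than $0$ and $S$. Unused arguments of $\Rel$ are filled with $\ul0$. Let $\Corr$ be the following condition on all the parameters.
\begin{itemize}
\item The set defined by $\Num$ contains $\ul0$ and is closed under $S$.
\item Each $\Rel(\,\cdot\,;K_h)$ is the graph of a function on this set.
\item The resulting structure satisfies $\Gamma_\sigma$.
\item In this structure $\Rel(e,\bar x;K_\Theta)$ is equivalent to $\exists s\,f(e,\bar x,s)=0$.
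\end{itemize}
Since $\Num$ and $\Rel$ are quantifier-free, $\Corr$ can be written as a $\forall\exists$-formula. By Theorem \ref{coding}.2, some parameters in $\Lin_T$ satisfy it.

Now take any parameters satisfying $\Corr$. For a fixed tuple $c$, the equation $\Rel(\ul m,c,\ul i;K_a)$ is an r.e.\ condition on $m$ and $i$. By Lemma \ref{tennenbaum}, the structure is standard. So $K_\Theta$ defines the true relation $\Theta$. Hence $e\in X$ iff $\Lin_T$ satisfies
\[
\exists\bar p\,\exists\bar K\ \bigl(\Corr\wedge\exists\alpha_1\forall\alpha_2\cdots Q\alpha_n\ \Rel^\pm(\ul e,\bar\alpha;K_\Theta)\bigr),
\]
where the $\alpha_j$ range over $\Num$. For $n\ge3$ this is equivalent to an $\exists_n$-sentence.

Finally, fix one such $\Corr$. A sentence in $+$ and $\times$ is true iff it holds in the structure defined by some parameters satisfying $\Corr$. This reduces true arithmetic to the theory of $\Lin_T$.
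\end{proof}

Theorems \ref{two} and \ref{many} complete the proof of Theorem \ref{mainHA}. Lemma \ref{upper} remains true when we add a computable operation to the algebra, which gives the following.

\begin{corollary}
Theorem \ref{mainHA} also holds for the provability algebra $(\Lin_\HA,\Box)$.
\end{corollary}

\section{The first-order theory of $\Lin_{\HA^*}$}

\subsection{Two blocks of quantifiers}

Every Heyting algebra with a join-irreducible top and finitely many elements embeds into $\Lin_{\HA^*}$, so we cannot assume (V) there. We shall find (V) in a family of quotients, and use the fact that quasi-equations are preserved by subdirect products.

\begin{definition}
A Heyting algebra $H$ is \emph{adequate} if there are $d\ne\bot$, elements $t_1,\dots,t_6$, and a family of filters $F$ whose intersection is $\{x\mid d\le x\}$, such that each $H/F$ satisfies (V) and the images of $t_1,\dots,t_6$ in it are pairwise disjoint and different from $\bot$.
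\end{definition}

\begin{theorem}\label{adequate}
The $\exists_2$-theory of every adequate Heyting algebra is undecidable.
\end{theorem}
\begin{proof}
Use the notation of Section \ref{sec-two}. Write $H/d$ for the quotient of $H$ by $\{x\mid d\le x\}$. Let $\Phi_M$ say that there are $d\ne\bot$ and parameters such that $H/d$ satisfies
\begin{equation}\label{horn}
C_{q_0}(\ul0,\ul0),\qquad\Step(C),\qquad\forall\alpha,\beta\,\bigl(C_{h_1}(\alpha,\beta)\Rightarrow\top=\bot\bigr).
\end{equation}
An equation $a=b$ of $H/d$ is expressed in $H$ by $d\wedge a=d\wedge b$. So $\Phi_M$ is an $\exists_2$-sentence.

Suppose $M$ halts in $h_1$ on input $0$, and suppose \eqref{horn} holds. By induction along the run, $C_q(\ul m,\ul n)$ holds for each of its configurations $(q,m,n)$. When a counter drops from $m+1$ to $m$ we need $\Num(\ul m)$. This is available because the counter had the value $m$ earlier in the run. At the end we get $\top=\bot$ in $H/d$, so $d=\bot$. Thus $\Phi_M$ fails in every Heyting algebra.

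Suppose $M$ halts in $h_0$ on input $0$, and let $H$ be adequate. Choose $N$ above all counter values of the run. Let $R_q$ be the set of $(m,n)$ such that $(q,m,n)$ occurs in it. Evaluate the terms of Theorem \ref{coding}.1 at $t_1,\dots,t_6$. In each $H/F$ the resulting parameters code $N$ and the $R_q$, so \eqref{horn} holds there.

Now \eqref{horn} consists of quasi-equations. If the premises of one of them hold of a tuple in $H/d$, they hold in every $H/F$. Then its conclusion holds in every $H/F$, and hence in $H/d$. So $H\models\Phi_M$. Fact \ref{machines}.1 finishes the proof.
\end{proof}

\begin{corollary}\label{free}
Every free Heyting algebra on at least three generators has an undecidable $\forall\exists$-theory.
\end{corollary}
\begin{proof}
Take $d=\top$, the single filter $\{\top\}$, and six of the eight conjunctions of literals in three generators.
\end{proof}

\begin{theorem}\label{staradequate}
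$\Lin_{\HA^*}$ is adequate.
\end{theorem}
\begin{proof}
Let $d=\Box\bot$. It is consistent with $\HA$ by G\"odel's second theorem. By induction on $A$, $\HA+d\vdash A\lr A^\Box$. So \eqref{transfer} shows that $\HA^*+d$ and $\HA+d$ have the same theorems. In particular $d\ne\bot$ in $\Lin_{\HA^*}$.

For each point $u$ of $\Lin_{\HA+d}$, let $F_u$ be the set of consequences of $\HA$ and the $\Sigma_1$-sentences in $u$. Then $d\in F_u\subseteq u$. So the $F_u$ are filters of $\Lin_{\HA^*}$, and their intersection is the set of theorems of $\HA+d$.

The set $F_u$ has the disjunction property. For suppose $\HA\vdash S\to A_0\vee A_1$ with $S\in u$ a $\Sigma_1$-sentence, and take $S_0,S_1$ from $\Sigma_1$-separation. One of them belongs to $u$, so $A_0$ or $A_1$ belongs to $F_u$. Together with Fact \ref{visser}, this shows that the quotient by $F_u$ satisfies (V).

It remains to find the $t_j$. Every consistent r.e.\ extension of $\PA$ has an Orey sentence, that is, a sentence $\theta$ such that $\theta$ and $\neg\theta$ are both $\Pi_1$-conservative over it \cite[Chapters 5 and 6]{Lin}. Applying this five times, we get pairwise logically incompatible sentences $\theta_1,\dots,\theta_6$, each $\Pi_1$-conservative over $\PA+d$. Let $t_j$ be the negative translation of $\theta_j$. The $t_j$ are pairwise disjoint over $\HA$.

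Suppose $\neg t_j\in F_u$. Then $\PA+\theta_j\vdash\neg S$ for some $\Sigma_1$-sentence $S\in u$. So $\PA\vdash\neg(d\wedge S)$. This sentence is $\Pi_1$, so $\HA$ proves it too. That is impossible, since $d$ and $S$ belong to $u$.
\end{proof}

This proves the first half of Theorem \ref{mainstar}.

\subsection{The full theory}

An r.e.\ Boolean algebra is \emph{effectively inseparable} if the sets of codes of its top and of its bottom are effectively inseparable. Let $\mathcal I$ be the lattice of r.e.\ ideals of $\Lin_\PA$. We use two published results.

\begin{fact}\label{nies}
\begin{enumerate}
\item Every effectively inseparable r.e.\ Boolean algebra is computably isomorphic to $\Lin_\PA$ \textup{\cite{PK,MS}}.
\item The theory of $\mathcal I$ is hereditarily undecidable \textup{\cite{Nies97}}, and true arithmetic is reducible to it \textup{\cite{Nies00}}.
\end{enumerate}
\end{fact}

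Nies proves part 2 for all effectively dense r.e.\ Boolean algebras, and $\Lin_\PA$ is one by Rosser's theorem.

For $A\le B$ in $\Lin_T$ put
\[
\mathcal B(A,B)=\{A\wedge D\mid B\le D\vee\neg D\}.
\]
This is an r.e.\ Boolean algebra with top $A$. Each $C\in\Lin_T$ determines an r.e.\ ideal $I(C)=\{E\in\mathcal B(A,B)\mid C\wedge E=\bot\}$. Let $\mathcal I(A,B)$ be the set of these ideals, ordered by inclusion. It is interpreted in $\Lin_T$ with the parameters $A,B$, by formulas that do not depend on $A,B$.

\begin{lemma}\label{ideals}
Let $T$ have $\Sigma_1$-separation. Suppose $\bot\ne A\le S\le B\le S'$, where $S,S'$ are $\Sigma_1$-sentences and $S'$ is false. Then $\mathcal I(A,B)\cong\mathcal I$.
\end{lemma}
\begin{proof}
Let $X_0,X_1$ be effectively inseparable r.e.\ sets that are provably disjoint in $\HA$. Let $D_n$ say that $S'$ has a least witness $w$ and that $n$ enters $X_0$ by stage $w$. Then $S'\le D_n\vee\neg D_n$. If $n\in X_1$, then $D_n=\bot$. If $n\in X_0$, then $S'\le D_n$, because $T$ refutes each standard witness for $S'$. So $\mathcal B(A,B)$ is effectively inseparable. By Fact \ref{nies}.1, it remains to show that each of its r.e.\ ideals $J$ has the form $I(C)$.

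If $B\le D\vee\neg D$, then $S\le D\vee\neg D$. By $\Sigma_1$-separation, $A\wedge D=A\wedge E$ for a $\Sigma_1$-sentence $E$, which we can find by search. So there is a primitive recursive sequence of $\Sigma_1$-sentences $E_j$ with $J=\{A\wedge E_j\mid j\in\omega\}$.

We use a fixed point of the kind familiar from partial conservativity \cite[Chapter 5]{Lin}. Let $\Tr$ be the truth predicate for $\Sigma_1$-sentences, and let $C$ satisfy
\[
C\lr\forall j\Bigl(\Tr(E_j)\to\exists p\le j\ \exists E\in\Sigma_1\,\bigl(p\text{ is a $T$-proof of }\neg(A\wedge C\wedge E)\text{ and }\Tr(E)\bigr)\Bigr).
\]
For standard $j$, the sentence $C\wedge E_j$ implies the disjunction of finitely many sentences $E$ for which $T\vdash\neg(A\wedge C\wedge E)$. So $A\wedge C\wedge E_j=\bot$, and $J\subseteq I(C)$.

Conversely, let $A\wedge E\in I(C)$ with $E\in\Sigma_1$, and let $p$ be a proof of $\neg(A\wedge C\wedge E)$. Then $E\wedge\bigwedge_{j<p}\neg E_j$ implies $C$: for $j<p$ the premise of $C$ fails, and for $j\ge p$ the pair $p,E$ is a witness. So $A\wedge E\wedge\bigwedge_{j<p}\neg E_j=\bot$. Since $A\le E_j\vee\neg E_j$, we get $A\wedge E\le\bigvee_{j<p}(A\wedge E_j)$. Hence $A\wedge E\in J$.
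\end{proof}

\begin{corollary}\label{church}
If $T$ is consistent and closed under Church's rule, then the theory of $\Lin_T$ is undecidable.
\end{corollary}
\begin{proof}
Take for $A,S,B,S'$ the inconsistency statement of $T$. It is false, and it differs from $\bot$ in $\Lin_T$. By Lemmas \ref{sep} and \ref{ideals}, $\Lin_T$ interprets $\mathcal I$ with parameters. Apply Fact \ref{nies}.2.
\end{proof}

For $\HA^*$, the completeness principle lets us remove the parameters.

\begin{theorem}
True arithmetic is reducible to the theory of $\Lin_{\HA^*}$.
\end{theorem}
\begin{proof}
If $A\ne\top$, then $\Box^*A$ is a false $\Sigma_1$-sentence, and $A\le\Box^*A\ne\top$. So, by Lemma \ref{ideals} with $S=\Box^*A$ and $S'=\Box^*B$,
\begin{equation}\label{eventually}
A\ne\bot\ \text{ and }\ \Box^*A\le B\ne\top\quad\text{imply}\quad\mathcal I(A,B)\cong\mathcal I .
\end{equation}
For a sentence $\psi$ about partial orders, let $\psi^\circ$ be the sentence
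\[
\exists A\notin\{\bot,\top\}\ \ \exists B_0\ \Bigl(A\le B_0\ne\top\ \wedge\ \forall B\bigl(B_0\le B\ne\top\Rightarrow\mathcal I(A,B)\models\psi\bigr)\Bigr).
\]
If $\mathcal I\models\psi$, then $A=\Box\bot$ and $B_0=\Box^*A$ witness $\psi^\circ$, by \eqref{eventually}. Conversely, let $A,B_0$ witness $\psi^\circ$. By the disjunction property, $B=B_0\vee\Box^*A$ differs from $\top$. So $\mathcal I(A,B)\models\psi$, and \eqref{eventually} gives $\mathcal I\models\psi$. Thus the theory of $\mathcal I$ is reducible to that of $\Lin_{\HA^*}$, and Fact \ref{nies}.2 applies.
\end{proof}

With Lemma \ref{upper}, this completes the proof of Theorem \ref{mainstar}.

\subsection*{Open problems}
\begin{enumerate}
\item What is the exact complexity of the $\forall\exists$-theory of $\Lin_{\HA^*}$? Clause (c) in the proof of Theorem \ref{two} is not a quasi-equation, so that proof does not pass through Theorem \ref{staradequate}.
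\item Is the set of $\Sigma_1$-sentences, or the operation of provability, definable with parameters in $\Lin_\HA$ or in $\Lin_{\HA^*}$?
\item Does $\Lin_\HA$ have a non-trivial automorphism?
\end{enumerate}

\end{document}
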